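# A short proof that stabilisers of labelled seeds determine mutation-finite quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** King and Pressland showed that, in finite mutation type, the stabiliser of a labelled seed determines its quiver up to reversing connected components. We prove this directly from the mutation rule, with no classification, computer calculation or cited theorem. The main step is that every quiver is determined, up to reversing components, by its arrow multiplicities and those of its one-step mutations. The original statement needs a correction for some disconnected quivers, and we determine exactly when it holds.

## 1. Introduction

Quivers have vertex set $\{1,\dots,n\}$ and no loops or 2-cycles. We identify a quiver $Q$ with its skew-symmetric matrix $(b_{ij})$, and call $|b_{ij}|$ the *weight* of the pair $ij$. A *labelled seed* is a pair $s=(Q,x)$, where $x=(x_1,\dots,x_n)$ freely generates a field over $\mathbb Q$.

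Write $[a]_+=\max(a,0)$. The mutation $\mu_i$ negates row and column $i$ and makes the replacements

$$
b_{kl}\mapsto b_{kl}+[b_{ki}]_+[b_{il}]_+-[-b_{ki}]_+[-b_{il}]_+\qquad(k,l\ne i),
$$

$$
x_i\mapsto x_i^{-1}\Big(\prod_k x_k^{[b_{ki}]_+}+\prod_k x_k^{[-b_{ki}]_+}\Big).
$$

Mutations and relabellings give a right action on labelled seeds of the group

$$M_n=\mathfrak S_n\ltimes\langle\mu_1,\dots,\mu_n:\mu_i^2=1\rangle .$$

An orbit is a *mutation class*. It is *small* if only finitely many quivers occur in it, and these quivers are then *mutation-finite*. Two quivers are *similar*, written $Q\approx Q'$, if they differ by reversing all arrows in some connected components.

### Previous work

The main theorem of King and Pressland [KP, Theorem 6.2] asserts that every small class $\mathcal S$ has the following property.

> **(KP)** Two seeds in $\mathcal S$ have the same stabiliser in $M_n$ if and only if their quivers are similar.

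They read the weights from the periods of the elements $\mu_i\mu_j$. To find the orientations, they use the classification of mutation-finite quivers on three vertices [DO]. They then test $(\mu_i\mu_j\mu_k)^6$ or $(\mu_i\mu_k\mu_i\mu_k\mu_i\mu_j)^2$ on twelve seeds, six with principal coefficients, and recommend a computer for these checks. Passing to arbitrary rank uses the separation formula [FZ4] and the theorem that a cluster determines its seed [GSV].

For connected quivers, Chang and Zhu [CZ] proved the corresponding statement about automorphisms of exchange graphs in a different way. They reduce to the rank-three types $A_3$, $\widetilde A_2$ and the once-punctured torus, and examine "layers of geodesic loops" in each exchange graph. Lawson [La] showed that the two automorphism problems are equivalent, and extended the result to skew-symmetrisable matrices using marked exchange graphs. Li and Liu [LL] found mutation-infinite classes that also satisfy (KP).

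### Results

A *Kronecker component* is a connected component with two vertices and weight at least 2. Let $\overline Q$ be $Q$ with the weight of each Kronecker component replaced by 2. Thus $\overline Q=Q$ if $Q$ is connected and $n\ge3$.

**Theorem.** *Let $s=(Q,x)$ and $s'=(Q',x')$ be labelled seeds of rank $n$ with mutation-finite quivers, not necessarily in the same mutation class. Then*

$$\operatorname{Stab}(s)=\operatorname{Stab}(s')\iff \overline Q\approx\overline{Q'}.$$

**Corollary.** *A small class satisfies* (KP) *if and only if its quivers do not have two Kronecker components of different weights. In particular,* (KP) *holds for a small class whose quivers are connected, or have all weights at most 2.*

So [KP, Theorem 6.2], read literally, has exceptions. The smallest is the disjoint union of a double arrow and a triple arrow. The reason is that [KP] uses the bound $|b_{ij}|\le2$ whenever $n\ge 3$, and this bound requires connectedness. The Corollary covers every case treated by their proof, and every other case in which their statement is true.

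### What is new

The simplification is Lemma 1, which recovers orientations by a single rule valid for all quivers. It replaces the rank-three classification, the twelve seed computations of [KP], and the inspection of exchange graphs in [CZ]. The only relations between mutations needed to recover the quiver are then the square and the pentagon. The Theorem also goes beyond [KP] by comparing different classes and identifying the exceptions.

The idea of using rank-two cycles at neighbouring seeds is present in [CZ] and, as I recall, in [La], where it is applied to lists of three-vertex diagrams. Lemmas 2 and 3 are known. We prove them so that no part of the argument is left to a citation.

### Three immediate facts

We use the following consequences of the mutation rule.

- Quiver mutation at $i$ commutes with restriction to a full subquiver containing $i$. Hence full subquivers of mutation-finite quivers are mutation-finite.
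- Mutation at $i$ involves only the component of $i$. It cannot join components and, being an involution, cannot split one.
- Reversing all arrows commutes with the action of $M_n$. So does applying a field isomorphism to the variables.

## 2. Three vertices

Let $T$ be a quiver on three vertices. Call a vertex a *transit vertex* if it has both an incoming and an outgoing arrow in $T$. If all three weights are positive, then $T$ has a transit vertex, since it has at most one source and at most one sink.

Let $p,q$ be the two weights at a vertex $j$, and let $r$ be the opposite weight. Mutation at $j$ preserves $p$ and $q$ and replaces $r$ by

$$
r'=\begin{cases}
r&\text{if $j$ is not a transit vertex},\\
pq+r&\text{if $j$ is a transit vertex and $T$ is acyclic},\\
|pq-r|&\text{if $T$ is an oriented cycle}.
\end{cases}\tag{1}
$$

**Lemma 1.** *Any quiver $Q$ is determined up to similarity by the weights of $Q,\ Q\mu_1,\dots,Q\mu_n$.*

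*Proof.* Let $T$ be a full subquiver on three vertices. Call a vertex of $T$ *additive* if $pq>0$ and $r'=pq+r$ at that vertex. This condition involves only the given weights. By (1), it holds exactly when $T$ is acyclic and the vertex is a transit vertex.

Hence $T$ is an oriented cycle if and only if its three weights are positive and it has no additive vertex. In that case all its vertices are transit vertices. Otherwise its transit vertices are the additive ones.

The given weights therefore tell us whether any two adjacent edges of $Q$ form a directed path. So the direction of one edge determines the direction of every edge in its component. ∎

The next lemma is the only place where finiteness is used. The statement, and the idea of maximising the number of arrows, are taken from [DO], who credit the rank-three classification to Assem, Blais, Brüstle and Samson.

**Lemma 2.** *If $Q$ is mutation-finite, every edge of weight at least 3 is a whole component. Thus the weights of $\overline Q$ are $\min(|b_{ij}|,2)$.*

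*Proof.* Otherwise $Q$ has a connected full subquiver on three vertices with a weight at least 3. Among the finitely many quivers in its mutation class having a weight at least 3, choose $T$ with the largest total weight. We get a contradiction by increasing one weight while keeping the other two.

Suppose $T$ is an oriented cycle, with weights $p\ge q\ge r\geq 1$. Then $p\ge3$, and mutation opposite $r$ gives $r'=pq-r\ge2r>r$.

Suppose $T$ is acyclic. We may assume it has a transit vertex. If it has none, it has just two edges, and mutation at an end creates a transit vertex without changing any weight. Mutation at the transit vertex gives $r'=pq+r>r$. ∎

## 3. Two vertices

The following is the classical rank-two periodicity of [FZ1]. The substitution in the proof is that of the $\hat y$-variables of [FZ4].

**Lemma 3.** *Let $s=(Q,x)$ be any labelled seed, let $i\ne j$, and put $m=|b_{ij}|$. The orbit of $s$ under $\langle\mu_i\mu_j\rangle$ has size $2$, $5$ or $\infty$ according as $m=0$, $m=1$ or $m\ge2$. If $m\ge2$, applying any nonempty alternating word in $\mu_i,\mu_j$ to $s$ gives a seed with a variable outside $\{x_1,\dots,x_n\}$.*

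*Proof.* Mutate alternately at $i$ and $j$, starting with either. The new variables are subtraction-free expressions in $x$, so we may evaluate them at $x=(1,\dots,1)$. Their successive values $u_2,u_3,\dots$ satisfy

$$u_0=u_1=1,\qquad u_{t-1}u_{t+1}=1+u_t^m .$$

If $m\ge2$, induction gives $u_{t+1}>u_t^2/u_{t-1}\ge u_t$ for $t\ge1$. So $u_t>1$ for all $t\ge2$, which proves both claims in this case.

For every $m$ we have $u_2=2$, so $\mu_i\mu_j$ does not fix $s$. As 2 and 5 are prime, it remains to show that $(\mu_i\mu_j)^2$ fixes $s$ when $m=0$, and that $(\mu_i\mu_j)^5$ fixes $s$ when $m=1$.

*The square.* If $m=0$, neither mutation changes the column or the exchange relation used by the other. So they commute on $s$.

*The pentagon.* We use Lyness's recurrence $z_{t-1}z_{t+1}=1+z_t$. It has period 5, since its terms are

$$z,\quad w,\quad \frac{1+w}{z},\quad \frac{1+z+w}{zw},\quad \frac{1+z}{w},\quad z,\quad w,\ \dots$$

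Put $z=X^{a_0}$ and $w=X^{a_1}$, and take degrees in $X$. No leading terms cancel, so every integer solution of

$$a_{t-1}+a_{t+1}=[a_t]_+\tag{2}$$

is also 5-periodic.

Interchanging $i$ and $j$ if necessary, assume $b_{ij}=1$. Put $\tau=\mu_i\,(i\ j)$, so that $\tau^2=\mu_i\mu_j$. We show that $\tau^5$ fixes $s$.

Each seed $s\tau^t$ has $b_{ij}=1$, and its variables at $i,j$ are consecutive terms $v_{t-1},v_t$ of one sequence. For $k\ne i,j$, applying $\tau$ has the effect

$$(b_{ki},b_{kj})\mapsto(b_{kj}+[b_{ki}]_+,\,-b_{ki}).$$

In $s\tau^t$ this pair therefore has the form $(a_{k,t},-a_{k,t-1})$, where $(a_{k,t})_t$ solves (2). So columns $i$ and $j$ are 5-periodic.

Put $y_t=\prod_{k\ne i,j}x_k^{a_{k,t}}$. By (2), the exchange relation reads

$$v_{t-1}v_{t+1}=\Big(\prod_{k\ne i,j}x_k^{[a_{k,t}]_+}\Big)\Big(1+\frac{v_t}{y_t}\Big)=y_{t-1}y_{t+1}\Big(1+\frac{v_t}{y_t}\Big).$$

Thus $v_t/y_t$ solves Lyness's recurrence. Since $y_t$ is 5-periodic, so is $v_t$.

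Finally, let $k,l\notin\{i,j\}$, and write $a_t=a_{k,t}$ and $c_t=a_{l,t}$. Step $t$ adds to $b_{kl}$ the amount

$$
\begin{aligned}
[a_t]_+[-c_t]_+-[-a_t]_+[c_t]_+&=a_t[c_t]_+-[a_t]_+c_t\\
&=(a_tc_{t+1}-a_{t+1}c_t)-(a_{t-1}c_t-a_tc_{t-1}),
\end{aligned}
$$

again by (2). Over five steps this telescopes to zero. Hence $s\tau^5=s$. ∎

## 4. Proof of the Theorem

**Equal stabilisers imply $\overline Q\approx\overline{Q'}$.** Let $g\in\{1,\mu_1,\dots,\mu_n\}$. The seeds $sg$ and $s'g$ have the same stabiliser, namely $g^{-1}\operatorname{Stab}(s)g$. By Lemma 3, they have the same numbers $\min(|b_{ij}|,2)$. By Lemma 2, the quivers $\overline{Qg}=\overline Qg$ and $\overline{Q'g}=\overline{Q'}g$ have the same weights. By Lemma 1, $\overline Q\approx\overline{Q'}$.

**The converse.** Suppose $\overline Q\approx\overline{Q'}$. Then the components of $Q$ and $Q'$ have the same vertex sets. Let $g=w\sigma$ fix $s$, where $w$ is a word in the mutations and $\sigma$ is a permutation. By symmetry, it suffices to show that $g$ fixes $s'$.

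Each variable of $sw$ is a rational function of the initial variables in its own component. Since $sw\sigma=s$ and the $x_k$ are algebraically independent, $\sigma$ preserves each component. So $g$ acts on both $s$ and $s'$ component by component. On a component $C$ it acts by $g_C=w_C\,\sigma|_C$, where $w_C$ is $w$ with the mutations outside $C$ deleted. We know that $g_C$ fixes $s|_C$.

- If $C$ is a Kronecker component, the last claim of Lemma 3 forces $w_C$ to reduce to the empty word. Then $\sigma|_C=1$ too, so $g_C=1$.
- Otherwise, $s'|_C$ is obtained from $s|_C$ by the field isomorphism $x_k\mapsto x'_k$ and possibly by reversing all arrows. Both operations commute with $g_C$.

In either case $g_C$ fixes $s'|_C$. Hence $g$ fixes $s'$. ∎

**Proof of the Corollary.** The multiset of weights of Kronecker components is constant on a mutation class. If these weights are all equal, or there are none, then $\overline Q\approx\overline{Q'}$ is equivalent to $Q\approx Q'$ within the class. The Theorem then gives (KP).

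Suppose instead that $s=(Q,x)$ has two Kronecker components of different weights, and let $\sigma$ interchange them and fix all other vertices. Then $\overline{Q\sigma}\approx\overline Q$, so $s$ and $s\sigma$ have the same stabiliser. But $Q$ and $Q\sigma$ assign different weights to some pair of vertices, so they are not similar. ∎
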